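\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The current algebra of $A_{q,p;\hat{\pi}}(\widehat{gl_2})$\\
from a rank-one block of the $RLL$ relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hou and Yang that the dynamical
relations $RLL=LLR^{*}$ imply, at every level, the relations of an elliptic
Drinfeld current algebra. When one $L$-operator is inverted, the $RLL$ relation
contains a $2\times2$ block of rank one, and the exchange relations of the half
currents are read off from this block. Their commutator comes from performing
two column operations in either order. No dynamical coefficient is moved past a
current in these steps. The relations of the Cartan currents then follow without
a coincidence limit and without any identity for the scalar factors of the
R-matrices.
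\end{abstract}

\section{Introduction}

The ``$RLL$'' formalism presents a quantum algebra by one matrix equation [1,2].
Ding and Frenkel [3] found how to pass from it to Drinfeld currents: one takes
the Gauss decompositions of $L^{+}$ and $L^{-}$ and subtracts their off-diagonal
components, the half currents. In the elliptic case, Foda et al [4] introduced
relations $RLL=LLR^{*}$ with two different moduli. Felder [5] and Enriquez and
Felder [6] treated dynamical R-matrices.

Elliptic current algebras also arise from the screening currents of the
q-deformed Virasoro algebra [7]. Hou and Yang [8] joined the two subjects. They
defined an algebra $A_{q,p;\hat{\pi}}(\widehat{gl_2})$ by dynamical relations
$RLL=LLR^{*}$. Their main theorem [8, Propositions 1 and 2] says that its
Ding--Frenkel currents obey relations free of the dynamical variable, which at
level one are those of the screening currents. Konno [9] introduced the same
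current algebra, and Jimbo et al [10] built an $L$-operator from it.

The Ding--Frenkel calculation has since been carried out for general $4\times4$
dynamical R-matrices by MacKay and Zhao [11], in the trigonometric dynamical
case by Narayanan [12], and for $\widehat{gl_N}$ by Konno [13]. In its usual
form, one expands several versions of the $RLL$ relation into components, for
each pair of signs. The half currents come out interlaced with the diagonal
Gauss components and must be separated from them by further exchange relations.
All the while, the coefficients do not commute with the currents.

In this paper we avoid that reordering. We use the matrix
$L_2'^{-1}RL_1=L_1R^{*}L_2'^{-1}$, which is standard. The closest earlier
argument known to us is that of Brundan and Kleshchev [14, Section 5], who
derive the relations of the Yangian $Y(gl_2)$ from the corresponding entries,
one at a time. Our simplifications are the following.
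\begin{itemize}
\item Four of the entries form a block of rank one. This single identity
contains the linear exchange relations of the half currents, and the quadratic
relation is the vanishing of its quasideterminant [15].
\item The commutator of the half currents follows from two column operations.
No exchange relation of a half current is used for it.
\item The Cartan current is handled in one form only. The proof in
[8, Appendix C] needs a second form, obtained by a limit $v_1\to v_2$, as well
as identities for the scalar factors.
\end{itemize}
The subtraction leading from half currents to total currents is that of [3,8].
The symmetry $L\mapsto L^{-1}$, which halves the work, is also well known.

Section 2 fixes the algebra and the meaning of its relations. Section 3 states
the theorem as two propositions, and Section 4 contains some discussion. The
complete proofs are in the Appendix.

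\section{The dynamical algebra $A_{q,p;\hat{\pi}}(\widehat{gl_2})$}

\subsection{The R-matrix}

Let $0<|x|<1$, let $c$ be the level, and put $q=x$, $p=x^{2r}$, $r^{*}=r-c$. We
use the odd theta function
\[
[v]=x^{\frac{v^2}{r}-v}\,\Theta_p(x^{2v}),\qquad
\Theta_p(z)=(z;p)(p/z;p)(p;p),\qquad (z;p)=\prod_{n\ge0}(1-zp^n).
\]
Let $\pi$ and $\pi^{*}$ be commuting dynamical variables. A star on a function
means that $r,\pi$ are replaced by $r^{*},\pi^{*}$. In the basis $11,12,21,22$
the R-matrices are
\begin{equation}\label{R}
R^{\pm}(v)=\begin{pmatrix}a&&&\\&b&t&\\&\bar t&\bar b&\\&&&a\end{pmatrix},
\qquad
\begin{pmatrix}b&t\\ \bar t&\bar b\end{pmatrix}
=\frac{a}{[v+1][\pi]}
\begin{pmatrix}[v][\pi-1]&[1][\pi+v]\\{}[1][\pi-v]&[v][\pi+1]\end{pmatrix}.
\end{equation}
Here $a=a^{\pm}(v)$ is an invertible scalar independent of $\pi$. Its explicit
form [8, Eqs.~(17), (20)] will not be needed. Set
\[
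\lambda(v)=\frac{[v+1]}{[v]},\qquad \gamma=\frac{[\pi]}{[\pi-1]} .
\]
Then
\begin{equation}\label{pivots}
ab^{-1}=\lambda(v)\gamma,\qquad
a^{-1}(\bar b-\bar t\,b^{-1}t)=\lambda(-v)\gamma .
\end{equation}
The first equation is immediate. The second is the three-term identity
\[
[v]^2[\pi+1][\pi-1]-[1]^2[\pi+v][\pi-v]=[\pi]^2[v+1][v-1].
\]
This holds because $[y+y'][y-y']/([y]^2[y']^2)$ is a constant multiple of
$\wp(y)-\wp(y')$ [16, Chapter XX], so that its values at
$(y,y')=(v,1),(1,\pi),(\pi,v)$ add up to zero.

\subsection{The algebra}

The algebra is generated by the entries of two $2\times2$ matrices
$L^{\pm}(v)$. To keep track of the central shifts, give each operator two labels:
\[
(u,u^{*})=(v,v-\tfrac c2)\ \text{ for }L^{+}(v),\qquad
(u,u^{*})=(v-\tfrac c2,v)\ \text{ for }L^{-}(v).
\]
Let $L,L'$ be two such operators, with any signs and independent spectral
parameters. Primes always refer to $L'$. The defining relations
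[8, Eqs.~(24)--(26)] become the single equation
\begin{equation}\label{RLL}
R(s)\,L_1L'_2=L'_2L_1\,R^{*}(s^{*}),\qquad s=u-u',\quad s^{*}=u^{*}-u'^{*},
\end{equation}
where $L_1=L\otimes1$, $L_2'=1\otimes L'$, and both R-matrices carry the sign of
$L$. As in [8], each operator has a Gauss decomposition
\begin{equation}\label{Gauss}
L=\begin{pmatrix}1&0\\e&1\end{pmatrix}
\begin{pmatrix}K_1&0\\0&K_2\end{pmatrix}
\begin{pmatrix}1&f\\0&1\end{pmatrix}
\end{equation}
with $K_1,K_2$ invertible. We put $h=K_2\gamma^{*}K_1^{-1}$. For $L=L^{\pm}(v)$
these series are written $e^{\pm}(v)$, $f^{\pm}(v)$, $K_i^{\pm}(v)$,
$h^{\pm}(v)$.

Say that $X$ has shift $(\alpha,\alpha^{*})$ if
$\varphi(\pi,\pi^{*})X=X\varphi(\pi+\alpha,\pi^{*}+\alpha^{*})$ for the
coefficient functions $\varphi$. The remaining defining relation is that
$L_{ij}$ has shift $(\mu_i\kappa,\mu_j\kappa^{*})$, where $\mu_1=1$, $\mu_2=-1$.
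We allow any constants $\kappa,\kappa^{*}$. In [8, Eqs.~(27), (28)] one has
$\pi=\hat\pi$ modulo $r$ and $\pi^{*}=-\hat\pi$ modulo $r^{*}$, with
$\kappa=-\kappa^{*}=c$. By Eq.~\eqref{Gauss}, the shifts are
\begin{equation}\label{shifts}
\begin{array}{c|c|c|c|c}
K_1&K_2&e&f&h\\ \hline
(\kappa,\kappa^{*})&(-\kappa,-\kappa^{*})&(-2\kappa,0)&(0,-2\kappa^{*})&
(-2\kappa,-2\kappa^{*})
\end{array}
\end{equation}
whatever the sign and the spectral parameter.

\subsection{The meaning of the relations}

We read the relations as identities of series, in the manner of [4,13]. Thus $p$
is a formal parameter, $p^{*}=px^{-2c}$, and we work modulo an arbitrary power
of $p$. The factors $x^{v^2/r}$ and $x^{v^2/r^{*}}$, and all fractional powers
of $x^{v}$, are left unexpanded as part of the coefficients. Then $[v+y]$ and
$[v+y]^{*}$ are Laurent polynomials in $x^{v}$, while $L^{\pm}(v)$ and
$a^{\pm}(v)$ are Laurent series in $x^{\pm v}$. Only the following properties of
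such series will be used.
\begin{enumerate}
\item[(I)] For fixed signs, Eq.~\eqref{RLL} holds over an associative ring,
namely the Laurent series in the variable of $L$ over the Laurent series in the
variable of $L'$. In it $[s+y]$ and $[s^{*}+y]^{*}$ are invertible for constant
$y$, and the expansions of the inverses depend on the sign of $L$ only.
\item[(II)] These rings lie in the space of all formal series in two variables,
so identities obtained for different signs can be added. Multiplication by a
theta function is defined on the whole space, independently of the signs.
\item[(III)] A product of Gauss components of $L$ with a formal series in
another variable is a Laurent series in the variable of $L$. It can be
multiplied by further such components, and divided by the theta functions in (I).
\item[(IV)] The expansions of $(1-z)^{-1}$ in $z$ and in $z^{-1}$ differ by
$\sum_{n\in\mathbb Z}z^n$. A Laurent polynomial multiplying this sum can be
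evaluated at $z=1$.
\end{enumerate}
The proof therefore applies equally to numerical $p$, in any setting that
permits these operations. They are the operations performed in [8], where
boundary values at $v\pm i0$ take the place of the two expansions.

\section{The current algebra}

The total currents are
\begin{equation}\label{total}
E(w)=e^{+}(w)-e^{-}(w+\tfrac c2),\qquad F(w)=f^{+}(w+\tfrac c2)-f^{-}(w).
\end{equation}
So $E(w)$ compares the two operators with label $u=w$, and $F(w)$ compares the
two with label $u^{*}=w$. Put
\[
N=\frac{(x-x^{-1})[1]^{*}}{(p^{*};p^{*})^3},\qquad
\delta(y)=x^{-2y(\pi^{*}+\kappa^{*})/r^{*}}\sum_{n\in\mathbb Z}x^{2ny}.
\]
The prefactor of $\delta$ equals $1$ at $y=0$. It accounts for the fractional
powers and is customarily suppressed. From now on $v=v_1-v_2$.

\medskip
\noindent{\bf Proposition 1.} For any two operators $L,L'$, with the entries of
$R,R^{*}$ taken as in Eq.~\eqref{RLL},
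\begin{equation}\label{KK}
aK_iK_i'=K_i'K_ia^{*}\quad(i=1,2),\qquad bK_1K_2'=K_2'K_1b^{*}.
\end{equation}
For any operator $L$ with labels $(u,u^{*})$,
\begin{align}
K_1E(w)K_1^{-1}&=\lambda(u-w)\,\gamma E(w),&
K_2E(w)K_2^{-1}&=\lambda(w-u)\,E(w)\gamma,\label{KE}\\
K_1^{-1}F(w)K_1&=\lambda^{*}(u^{*}-w)\,F(w)\gamma^{*},&
K_2^{-1}F(w)K_2&=\lambda^{*}(w-u^{*})\,\gamma^{*}F(w),\label{KF}
\end{align}
the coefficients being expanded in the variable of $L$. Moreover,
\begin{align}
[v+1]\,E(v_1)\gamma E(v_2)&=[v-1]\,E(v_2)\gamma E(v_1),\label{EgE}\\
[v-1]^{*}F(v_1)\gamma^{*}F(v_2)&=[v+1]^{*}F(v_2)\gamma^{*}F(v_1),\label{FgF}\\
[E(v_1),F(v_2)]&=\frac{N}{x-x^{-1}}
\Big\{\delta(v+\tfrac c2)h^{-}(v_1+\tfrac c2)-\delta(v-\tfrac c2)h^{+}(v_1)\Big\}.
\label{EFh}
\end{align}

\noindent Appendices A and B prove this. Now set
\begin{equation}\label{H}
H^{\pm}(w)=N\,h^{\mp}(w+\tfrac c4).
\end{equation}

\noindent{\bf Proposition 2.} At every level $c$, the currents $E,F,H^{\pm}$
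satisfy
\begin{align}
E(v_1)E(v_2)&=\frac{[v-1]}{[v+1]}\,E(v_2)E(v_1),\label{EE}\\
F(v_1)F(v_2)&=\frac{[v+1]^{*}}{[v-1]^{*}}\,F(v_2)F(v_1),\label{FF}\\
[E(v_1),F(v_2)]&=\frac{\delta(v+\frac c2)H^{+}(v_1+\frac c4)
-\delta(v-\frac c2)H^{-}(v_1-\frac c4)}{x-x^{-1}},\label{EF}\\
H^{\pm}(v_1)E(v_2)&=\frac{[v-1\mp\frac c4]}{[v+1\mp\frac c4]}\,
E(v_2)H^{\pm}(v_1),\label{HE}\\
H^{\pm}(v_1)F(v_2)&=\frac{[v+1\pm\frac c4]^{*}}{[v-1\pm\frac c4]^{*}}\,
F(v_2)H^{\pm}(v_1),\label{HF}\\
H^{\pm}(v_1)H^{\pm}(v_2)&=\frac{[v-1]\,[v+1]^{*}}{[v+1]\,[v-1]^{*}}\,
H^{\pm}(v_2)H^{\pm}(v_1),\label{HH}\\
H^{+}(v_1)H^{-}(v_2)&=
\frac{[v-1-\frac c2]\,[v+1+\frac c2]^{*}}{[v+1-\frac c2]\,[v-1+\frac c2]^{*}}\,
H^{-}(v_2)H^{+}(v_1).\label{HHm}
\end{align}
Eqs.~\eqref{EE} and \eqref{FF} are read, as usual, with the denominators
cleared. The other ratios are expanded in the variable of $H^{\pm}(v_1)$.

\medskip
\noindent Appendix C deduces this from Proposition 1.

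\medskip
\noindent{\bf Remark:} 1. Eqs.~\eqref{EE}--\eqref{HHm} are Eqs.~(37)--(43) of
[8]. For $c=1$ they are the relations of the q-Virasoro screening currents
[8, Eqs.~(9)--(15)].

2. Hou and Yang also identify $K_i^{-}(w)=K_i^{+}(w+r-\frac c2)$. This has to be
counted as part of the definition, since Eq.~\eqref{RLL} is unchanged when
$L^{-}$ alone is rescaled. With it, Eq.~\eqref{H} gives their remaining formula:
\[
H^{+}(w+\tfrac c2-r)=Nh^{-}(w+\tfrac{3c}4-r)=Nh^{+}(w+\tfrac c4)=H^{-}(w).
\]

3. The definition of $R^{*}$ in [8] has $\pi^{*}=-\hat\pi$, whereas the formulas
printed there for $H^{\pm}$ correspond to $\pi^{*}=\hat\pi$. Both propositions
hold for either choice, provided it is made throughout. The normalization of
$\delta$ in [8] differs from ours by a constant, which changes only $N$.

\section{Discussions}

The relations of the half currents come from a statement about $2\times2$
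matrices over an arbitrary ring, the Lemma of Appendix A. It uses the positions
of the zeros of $R$, but neither the Yang--Baxter equation nor the dynamical
shifts. The only theta function identity needed afterwards is the three-term
identity behind Eq.~\eqref{pivots}.

The proof also shows why the dynamical variable disappears from the exchange
relations. Where it occurs, it does so through a factor $\gamma$ or $\gamma^{*}$
standing between two currents that shift this factor equally, so it cancels.

We have not considered the converse passage from currents to $L$-operators,
which is not part of the theorem of [8]. For that, see [10,13].

\section*{Appendix}

\subsection*{A. The relations of the half currents}

\noindent{\bf Lemma.} Over any ring, let $R,R^{*}$ have the $4\times4$ shape
shown in Eq.~\eqref{R}, with $a,a^{*}$ central and $a,a^{*},b,b^{*}$ invertible.
Let $L,L'$ have Gauss decompositions and satisfy $RL_1L_2'=L_2'L_1R^{*}$. Then
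Eq.~\eqref{KK} holds, and
\begin{gather}
b\,K_1e'K_1^{-1}=ae'-te,\qquad K_2'eK_2'^{-1}\,b=ae-e'\bar t,\label{lin}\\
e'\,\bar b\,e=(ae-e'\bar t)\,b^{-1}(ae'-te),\label{quad}\\
[e',f]=K_1^{-1}b^{-1}t\,K_2-K_2'\,b^{*-1}t^{*}K_1'^{-1}.\label{comm}
\end{gather}
These identities remain true after the substitution
\begin{equation}\label{sym}
R\leftrightarrow R^{*},\quad e\leftrightarrow-f',\quad e'\leftrightarrow-f,\quad
K_1\leftrightarrow K_2'^{-1},\quad K_1'\leftrightarrow K_2^{-1}.
\end{equation}

\noindent{\it Proof.} Write
\[
L=\begin{pmatrix}K_1&K_1f\\eK_1&eK_1f+K_2\end{pmatrix},\qquad
M=L'^{-1}=\begin{pmatrix}K_1'^{-1}+f'K_2'^{-1}e'&-f'K_2'^{-1}\\
-K_2'^{-1}e'&K_2'^{-1}\end{pmatrix}.
\]
The hypothesis says that $M_2RL_1=L_1R^{*}M_2$. Call this matrix $T$. Its
entries are
\begin{equation}\label{T}
T_{ij,kl}=\sum_{m,n}M_{jm}R_{im,nl}L_{nk}=\sum_{m,n}L_{im}R^{*}_{mj,kn}M_{nl}.
\end{equation}

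{\it The rank-one block.} Take $j=2$ and $k=1$. The second sum has the single
term $L_{i1}b^{*}M_{2l}$. As an equation of matrices indexed by $i$ and $l$,
Eq.~\eqref{T} is therefore
\begin{equation}\label{block}
K_2'^{-1}\begin{pmatrix}te-ae'&b\\-e'\bar b\,e&ae-e'\bar t\end{pmatrix}K_1
=\begin{pmatrix}1\\e\end{pmatrix}P\begin{pmatrix}-e'&1\end{pmatrix},
\qquad P=K_1b^{*}K_2'^{-1}.
\end{equation}
The upper right entry says that $P=K_2'^{-1}bK_1$, which is the last relation in
Eq.~\eqref{KK}. With this value of $P$, the diagonal entries are
Eq.~\eqref{lin}. The inner matrix $X$ on the left is a column times a row, so
$X_{21}=X_{22}X_{12}^{-1}X_{11}$. This is Eq.~\eqref{quad}.

{\it Two column operations.} Stay in the row $ij=12$, where we have found
$T_{12,12}=P$ and $T_{12,11}=-Pe'$. Putting $L_{n2}=L_{n1}f+\delta_{n2}K_2$ into
the first sum of Eq.~\eqref{T} gives
\[
T_{12,22}=Pf,\qquad T_{12,21}=-Pe'f+K_2'^{-1}t\,K_2 .
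\]
Putting $M_{n1}=-M_{n2}e'+\delta_{n1}K_1'^{-1}$ into the second sum gives
\[
T_{12,21}=-T_{12,22}\,e'+K_1t^{*}K_1'^{-1}=-Pfe'+K_1t^{*}K_1'^{-1}.
\]
Hence $P[e',f]=K_2'^{-1}tK_2-K_1t^{*}K_1'^{-1}$. The two expressions for $P$
turn this into Eq.~\eqref{comm}.

{\it The symmetry.} The hypothesis can also be written
$R^{*}L_2'^{-1}L_1^{-1}=L_1^{-1}L_2'^{-1}R$. Let
$\sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and
conjugate by $\sigma\otimes\sigma$ followed by the flip of the two factors. This
permutation interchanges $11$ with $22$ and fixes $12$ and $21$, so it fixes $R$
and $R^{*}$. Thus $(R^{*},R,\sigma L'^{-1}\sigma,\sigma L^{-1}\sigma)$ satisfies
the hypothesis in place of $(R,R^{*},L,L')$. The Gauss components
$(e,K_1,K_2,f)$ of $\sigma L^{-1}\sigma$ are $(-f,K_2^{-1},K_1^{-1},-e)$, which
gives the substitution \eqref{sym}.

Finally, $aK_1K_1'=K_1'K_1a^{*}$ is the $(11,11)$ entry of the hypothesis, and
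\eqref{sym} converts it into the relation for $K_2$. \hfill$\square$

\subsection*{B. The proof of Proposition 1}

By (I), the Lemma applies for each pair of signs, and Eq.~\eqref{KK} is proved.
The other relations are obtained by subtraction, using (II).

{\it Eqs.~\eqref{KE} and \eqref{KF}.} Multiply Eq.~\eqref{lin} by $[s+1]/a$:
\[
[s]\gamma^{-1}K_1e'K_1^{-1}=[s+1]e'-\frac{[1][\pi+s]}{[\pi]}\,e,\qquad
[s]K_2'eK_2'^{-1}\gamma^{-1}=[s+1]e-e'\,\frac{[1][\pi-s]}{[\pi]} .
\]
In the first equation fix $L$, and take the difference over the two operators
$L'$ with $u'=w$. In the second fix $L'$, and take the difference over the two
operators $L$ with $u=w$. The last term cancels in each case. Dividing by $[s]$,
as (III) allows, gives Eq.~\eqref{KE}. The same subtraction after \eqref{sym},
now at fixed starred label, gives Eq.~\eqref{KF}.

{\it Eqs.~\eqref{EgE} and \eqref{FgF}.} Expand Eq.~\eqref{quad}, multiply by
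$[s]/a$, and use Eq.~\eqref{pivots}:
\[
[s+1]\,e\gamma e'-[s-1]\,e'\gamma e
=e\,\frac{[1][\pi+s]}{[\pi-1]}\,e+e'\,\frac{[1][\pi-s]}{[\pi-1]}\,e' .
\]
Fix $u=v_1$ and $u'=v_2$, and take the alternating sum over the four pairs of
signs. Each term on the right depends on only one of the signs, so it cancels.
The left side becomes Eq.~\eqref{EgE}. After \eqref{sym}, the left side is
$[s^{*}+1]^{*}f'\gamma^{*}f-[s^{*}-1]^{*}f\gamma^{*}f'$, and the same sum at
$u^{*}=v_1$, $u'^{*}=v_2$ gives Eq.~\eqref{FgF}.

{\it Eq.~\eqref{EFh}.} Take the alternating sum of Eq.~\eqref{comm} at $u'=v_1$,
$u^{*}=v_2$. The left side gives $[E(v_1),F(v_2)]$. The first term on the right
is independent of the sign of $L'$, so it cancels. In the second term, the sign
of $L$ affects only the expansion of
\[
b^{*-1}t^{*}=\frac{[1]^{*}[\pi^{*}+s^{*}]^{*}}{[\pi^{*}-1]^{*}[s^{*}]^{*}} .
\]
By (IV), the $+$ expansion minus the $-$ expansion is
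\[
J=\frac{[1]^{*}}{(p^{*};p^{*})^3}\,\gamma^{*}\,x^{2s^{*}\pi^{*}/r^{*}}
\sum_{n\in\mathbb Z}x^{2ns^{*}},
\qquad\text{so that}\qquad
K_2'JK_1'^{-1}=\frac{N\,\delta(-s^{*})\,h'}{x-x^{-1}}
\]
by Eq.~\eqref{shifts}. This term enters with a minus sign for $L'=L^{+}(v_1)$,
where $-s^{*}=v-\frac c2$. It enters with a plus sign for
$L'=L^{-}(v_1+\frac c2)$, where $-s^{*}=v+\frac c2$. The result is
Eq.~\eqref{EFh}. \hfill$\square$

\subsection*{C. The proof of Proposition 2}

Let $\tilde\gamma$ be $\gamma$ with $\pi$ replaced by $\pi+2\kappa$. By
Eq.~\eqref{shifts}, $E\gamma=\tilde\gamma E$ and $h\gamma=\tilde\gamma h$. So
when each of $X,Y$ is a current $E$ or $h$, the factor $\gamma$ may be deleted
from a relation with scalar coefficients between $X\gamma Y$ and $Y\gamma X$.
The same holds for $\gamma^{*}$ between two currents $F$. Thus Eqs.~\eqref{EgE}
and \eqref{FgF} give Eqs.~\eqref{EE} and \eqref{FF}. Eq.~\eqref{EF} is
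Eq.~\eqref{EFh} in the notation \eqref{H}.

Next write $E=E(w)$ and $F=F(w)$. Since $\gamma^{*}$ commutes with $E$,
Eqs.~\eqref{KE} and \eqref{KF} give
\begin{align}
\lambda(u-w)\,h\gamma E&=K_2\gamma^{*}EK_1^{-1}=\lambda(w-u)\,E\gamma h,
\label{hE}\\
\lambda^{*}(u^{*}-w)^{-1}hF&=K_2\gamma^{*}F\gamma^{*}K_1^{-1}
=\lambda^{*}(w-u^{*})^{-1}Fh.\label{hF}
\end{align}

For two currents $h,h'$, put $\rho=a^{*}/a$. By Eq.~\eqref{pivots}, the last
relation in Eq.~\eqref{KK} reads
$\lambda(s)K_1^{-1}\gamma K_2'=\rho^{-1}\lambda^{*}(s^{*})K_2'\gamma^{*}K_1^{-1}$.
Therefore
\begin{equation}\label{half}
\frac{\lambda(s)}{\lambda^{*}(s^{*})}\,h\gamma h'
=\rho^{-1}\,(K_2\gamma^{*}K_2')\,\gamma^{*}\,(K_1^{-1}\gamma^{*}K_1'^{-1}).
\end{equation}
Over the same ring, the pair $(L',L)$ satisfies the hypothesis of the Lemma with
$R_{21}^{-1}$ and $R_{21}^{*-1}$, where the subscript denotes the flip of the
two factors. The entries of $R_{21}^{-1}$ in the positions of $a$ and $b$ are
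$a^{-1}$ and $(\bar b-\bar tb^{-1}t)^{-1}$. By Eq.~\eqref{pivots},
Eq.~\eqref{half} thus also holds with $L,L'$ interchanged and $(\rho,s,s^{*})$
replaced by $(\rho^{-1},-s,-s^{*})$.

This interchange multiplies each of the two brackets by $\rho^{-1}$, by
Eqs.~\eqref{KK} and \eqref{shifts}, and turns the prefactor into $\rho$. So the
right side of Eq.~\eqref{half} is unchanged, and
\begin{equation}\label{hh}
\frac{\lambda(s)}{\lambda^{*}(s^{*})}\,h\gamma h'
=\frac{\lambda(-s)}{\lambda^{*}(-s^{*})}\,h'\gamma h .
\end{equation}

Delete $\gamma$ from Eqs.~\eqref{hE} and \eqref{hh}, and note that
$\lambda(-y)/\lambda(y)=[y-1]/[y+1]$. By Eq.~\eqref{H}, the current
$H^{\pm}(v_i)$ comes from the operator with labels
$(v_i\mp\frac c4,\,v_i\pm\frac c4)$. With these labels, Eq.~\eqref{hE} is
Eq.~\eqref{HE}, Eq.~\eqref{hF} is Eq.~\eqref{HF}, and Eq.~\eqref{hh} gives
Eqs.~\eqref{HH} and \eqref{HHm}. \hfill$\square$

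\section*{References}
\begin{enumerate}
\item L.D.Faddeev, N.Yu.Reshetikhin and L.A.Takhtajan, {\it Leningrad Math. J.}
{\bf 1} (1990) 193.

\item N.Yu.Reshetikhin and M.A.Semenov-Tian-Shansky, {\it Lett. Math. Phys.}
{\bf 19} (1990) 133.

\item J.Ding and I.B.Frenkel, {\it Comm. Math. Phys.} {\bf 156} (1993) 277.

\item O.Foda, K.Iohara, M.Jimbo, R.Kedem, T.Miwa and H.Yan,
{\it Lett. Math. Phys.} {\bf 32} (1994) 259.

\item G.Felder, Elliptic quantum groups, {\it hep-th/9412207}.

\item B.Enriquez and G.Felder, Elliptic quantum groups $E_{\tau,\eta}(sl_2)$ and
quasi-Hopf algebras, {\it q-alg/9703018}.

\item H.Awata, H.Kubo, S.Odake and J.Shiraishi, {\it Comm. Math. Phys.}
{\bf 179} (1996) 401; B.Feigin and E.Frenkel, {\it Comm. Math. Phys.} {\bf 178}
(1996) 653.

\item B.Y.Hou and W.L.Yang, Dynamically twisted algebra
$A_{q,p;\hat\pi}(\widehat{gl_2})$ as current algebra generalizing screening
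currents of q-deformed Virasoro algebra, {\it q-alg/9709024}.

\item H.Konno, An elliptic algebra $U_{q,p}(\widehat{sl_2})$ and the fusion RSOS
model, {\it q-alg/9709013}.

\item M.Jimbo, H.Konno, S.Odake and J.Shiraishi, Elliptic algebra
$U_{q,p}(\widehat{sl_2})$: Drinfeld currents and vertex operators,
{\it math/9802002}.

\item N.MacKay and L.Zhao, Infinite Hopf families of algebras and Yang--Baxter
relations, {\it math-ph/0101018}.

\item B.Narayanan, Two equivalent realizations of trigonometric dynamical affine
quantum group $U_{q,x}(\widehat{sl_2})=U_{q,\lambda}(\widehat{sl_2})$, Drinfeld
currents and Hopf algebroid structures, {\it arXiv:1405.7833}.

\item H.Konno, Elliptic quantum groups $U_{q,p}(\widehat{gl_N})$ and
$E_{q,p}(\widehat{gl_N})$, {\it arXiv:1603.04129}.

\item J.Brundan and A.Kleshchev, Parabolic presentations of the Yangian
$Y(gl_n)$, {\it Comm. Math. Phys.} {\bf 254} (2005) 191, {\it math/0407011}.

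\item I.M.Gelfand and V.S.Retakh, {\it Funct. Anal. Appl.} {\bf 25} (1991) 91.

\item E.T.Whittaker and G.N.Watson, A Course of Modern Analysis, 4th ed.
(Cambridge University Press, 1927).
\end{enumerate}

\end{document}
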